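# Lorentz Violation, Pauli Blocking and Information Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the emission of charged Dirac particles from a Reissner–Nordström (R-N) black hole when the dispersion relation in the freely falling frame is $E^2=m^2+p^2+\ell^2p^4$. The hole has a regular core and is formed by collapse. The field is quantized on this prescribed background, with no expansion in $\ell$. We first prove that Lorentz violation shuts the emission off: the energy radiated by time $t$, summed over all partial waves, is at most $C_\epsilon(1+t)^\epsilon\ln(r_+/\ell)$ for every $\epsilon>0$, and it is bounded in $t$ at fixed $\ell$. We then find the time-integrated spectrum. For a generic core and $\ell\to0$, each partial wave emits $(2\pi)^{-1}(\kappa_+^{-1}+\kappa_-^{-1})\ln(r_+/\ell)$ quanta per unit frequency above the mass threshold, where $\kappa_\pm$ are the two surface gravities. Finally, we prove that the von Neumann entropy per emitted quantum tends to zero in every frequency band.

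## 1 Introduction

Small departures from Lorentz invariance arise in several approaches to quantum gravity, and they can be described by effective field theory [2,3]. Black holes test such departures because of the unbounded redshift at the horizon. Without them, a charged hole emits fermions at a steady rate in a mixed state [4,5].

We consider the quadratically suppressed, superluminal Lorentz-invariance-violating (LIV) relation

$$E(p)^2=m^2+p^2+\ell^2p^4 . \tag{1}$$

Li, He and Chen [1] treated the tunneling of charged fermions from the R-N black hole. Their radial equation corresponds to $E^2=m^2+p^2+l_pp^2E^2$, which agrees with (1) to first order in $l_p=\ell^2$ when $p\gg m$. They obtained a corrected temperature and concluded that LIV accelerates the evaporation. Following Ref. [6], they also argued that information is conserved.

Two points remain open there. First, the expansion parameter diverges at the horizon, where their static preferred frame is singular. Second, their entropy balance is the telescoping sum of $-\ln\Gamma=-\Delta S$, which does not determine the von Neumann entropy of the radiation.

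In a frame regular at the horizon, a single horizon radiates almost thermally [7,8], and the leading corrections are known from both tunneling and Bogoliubov methods [9]. These calculations assume that the high-momentum modes reaching the horizon are in their vacuum.

The work closest to ours is that of Corley and Jacobson [10]. They found that an inner horizon sends the Hawking partners back, so that fermionic emission is damped by the exclusion principle and becomes correlated in time. This mechanism is theirs. They analyzed WKB packets of a massless two-dimensional field, and left open which state is produced by collapse. Coutant and Parentani [11] related the trapped bosonic modes to a Bohr–Sommerfeld condition.

Volovik [12] and Zubkov [13] argued that the radiation ends when the interior Fermi pockets are filled. Zubkov uses the same kind of background as we do. Termination by other ultraviolet mechanisms is discussed in Refs. [14,15], and purification by the emptying of a fermionic chain in Ref. [16].

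Here we treat the massive charged field in four dimensions, starting from the vacuum of the star. We prove three results which, to our knowledge, are new:

- **I.** A bound on the total emission, valid at all times and uniform in $\ell$ up to one logarithm.
- **II.** The leading asymptotics of the time-integrated spectrum.
- **III.** The asymptotic purity of the radiation in each frequency band.

Section 2 constructs the state and derives I and II. Section 3 shows that the quanta escape and derives III. Section 4 discusses the results and their limits.

## 2 Charged fermions' emission from the R-N black hole

We set $G=c=\hbar=1$, measure lengths in units of $r_+$, take $\ell$ small and put $L=\ln(1/\ell)$. Constants $C$ may depend on the background, on the mass $m\ge0$, on the charge $e$ and on cutoff functions, but never on $\ell$ or $t$. We write $\langle a\rangle=(1+a^2)^{1/2}$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

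**The model.** The metric is

$$ds^2=-dt^2+(d\mathbf x-\mathbf v\,dt)^2,\qquad \mathbf v=v(t,r)\,\mathbf x/r .$$

The field $\mathbf v$ and the electrostatic energy $V(t,r)$ are smooth on $\mathbb R\times\mathbb R^3$. The R-N solution with $0<|Q|<M$ is

$$v=-\sqrt{2M/r-Q^2/r^2},\qquad V=eQ/r .$$

Its horizons are $r_\pm=M\pm\sqrt{M^2-Q^2}$, with $\kappa_\pm=|v'(r_\pm)|=(r_+-r_-)/2r_\pm^2$. We allow any collapse with the following properties.

- For $t\le-t_0$ the background is stationary and $\sup|v|<1$.
- For $t\ge0$ it is stationary, it is R-N for $r\ge r_0$, and $|v|<1$ for $r\le r_0$. Here $Q^2/2M<r_0<r_-$.
- For $r\ge R$, with some $R>r_+$, it is R-N at all times.

The Hamiltonian on $L^2(\mathbb R^3;\mathbb C^4)$ is

$$H(t)=H_0+\tfrac12(\mathbf v\cdot\mathbf p+\mathbf p\cdot\mathbf v)+V,\qquad H_0=c_\ell\,\boldsymbol\alpha\cdot\mathbf p+\beta(m+\ell p^2), \tag{2}$$

where $c_\ell=\sqrt{1-2m\ell}$. It is self-adjoint on the domain of $p^2$. For $\ell=0$ it is the ordinary Dirac Hamiltonian of this metric, and $H_0^2=E(p)^2$ holds exactly.

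Let $H_{\rm in}$ and $H$ be the initial and final Hamiltonians. The field starts in the vacuum of the star, whose occupied modes are given by the projection $\gamma_{\rm in}=1(H_{\rm in}<0)$. It evolves into $\gamma(t)$, and we put $\gamma=\gamma(0)$.

Dirac's angular operator $\mathsf k$ has eigenvalues $k=\pm1,\pm2,\dots$. Each gives $2|k|$ identical partial waves, which we call channels. With $D=-i\partial_r$, the Hamiltonian in a channel is

$$H_k=c_\ell\Big(\sigma_2D+\sigma_1\frac kr\Big)+\sigma_3\Big(m+\ell D^2+\ell\,\frac{k(k+\sigma_3)}{r^2}\Big)+\tfrac12\{v,D\}+V. \tag{3}$$

We often use the following elementary fact. Let $A\ge c+\delta$ and $B\le c$ be self-adjoint, and let $AX-XB=Z$ with $X$ bounded. Then

$$X=\int_0^\infty e^{-sA}Ze^{sB}\,ds,\qquad \|A^NX\|\le\delta^{-1}\|A^NZ\|, \tag{4}$$

in either the operator norm or the trace norm.

**The state after collapse.** Let $S^s$ denote the matrix symbols with $|\partial_t^i\partial_x^\alpha\partial_p^\beta a|\le C\langle p\rangle^{s-|\beta|}$, and let $a^w$ be the Weyl quantization. The symbol of $H(t)$ lies in $\Lambda S^0$, where $\Lambda=\langle p\rangle\langle\ell p\rangle$ is comparable to $\langle E(p)\rangle$. The weight $\Lambda$ is admissible with constants independent of $\ell$, so the Weyl calculus [17] is uniform in $\ell$.

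Call $T$ *smoothing* if $\|\langle p\rangle^NT\langle p\rangle^N\|\le C_N$ for all $N$. Write $T\in\mathcal T$ if $T$ commutes with rotations and parity and

$$\|\mathsf k^N\langle p\rangle^NT\langle p\rangle^N\|_1\le C_N\quad\text{for all }N.$$

Put $\mathcal D=i\partial_t-[H(t),\,\cdot\,]$, acting on symbols through the Moyal product. We construct a Hermitian symbol $\pi\in S^0$ with

$$\pi^2-\pi\in S^{-\infty},\qquad \mathcal D\pi\in S^{-\infty},$$

by the superadiabatic method [18]. Fix a smooth $\theta$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Start from $\pi_0=\theta(H_0(p))$, for which $\mathcal D\pi_0\in\Lambda S^{-1}$.

Suppose that $\pi^2-\pi\in S^{-n}$ and $\mathcal D\pi\in\Lambda S^{-n}$, with $n\ge1$. Replacing $\pi$ by $3\pi^2-2\pi^3$ improves the first error to $S^{-n-1}$. Put $F=\mathcal D\pi$ and apply the derivation $\mathcal D$ to $\pi^2-\pi$. This gives

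$$F\pi_0+\pi_0F-F\in\Lambda S^{-n-1},$$

so $F$ is off-diagonal with respect to $\pi_0$ at leading order.

The symbol $\mathbf v\cdot\mathbf p+V$ is scalar. Hence $\mathcal Db=-[H_0(p),b]$ modulo $\Lambda S^{-n-1}$ for every $b\in S^{-n}$. Adding the off-diagonal term $b=[H_0(p),F]/4E^2$ for large $p$ therefore completes the induction step.

We sum the series with cutoffs depending only on $|p|$. Each term is local in $(t,\mathbf x)$ and respects rotations and parity. Thus $\pi$ is constant in time for $t\ge0$, and equals a fixed $\pi_{\rm in}$ for $t\le-t_0$. The difference $q=\pi-\pi_{\rm in}$ is supported in $r\le R$.

Next we show that $\gamma_{\rm in}-\pi_{\rm in}^w$ is smoothing. The operator $B=\frac12\{H_{\rm in},2\pi_{\rm in}^w-1\}$ has leading symbol $-E+(2\pi_0-1)\,\mathbf v\cdot\mathbf p$. Since $\sup|v|<1$ in the star, $B$ is elliptic and self-adjoint, and Gårding's inequality gives $B\le c$.

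The operator $H_{\rm in}\pi^w_{\rm in}-\pi_{\rm in}^wB$ is smoothing. By (4), $H_{\rm in}^N\,1(H_{\rm in}>c+1)\pi_{\rm in}^w$ is bounded. Uniform ellipticity of $H_{\rm in}$ then bounds $\langle p\rangle^N(1-\gamma_{\rm in})\pi^w_{\rm in}$. The same argument for $-H_{\rm in}$ bounds $\langle p\rangle^N\gamma_{\rm in}(1-\pi_{\rm in}^w)$. Self-adjointness and interpolation give the claim.

With $W=H(t)-H_{\rm in}$ we now have

$$\mathcal D(\gamma_{\rm in}+q^w)=\big(\mathcal Dq^w-[W,\pi^w_{\rm in}]\big)-[W,\gamma_{\rm in}-\pi_{\rm in}^w]. \tag{5}$$

The first term equals $\mathcal D\pi^w+[H_{\rm in},\pi^w_{\rm in}]$, so its symbol is in $S^{-\infty}$. This symbol also decays rapidly in $\mathbf x$, because $q$ and $W$ have compact support. The second term consists of products of a smoothing operator and a compactly supported differential operator. Both terms therefore lie in $\mathcal T$.

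The propagator on $[-t_0,0]$ preserves $\mathcal T$, because $[H(t),\langle p\rangle^N]\langle p\rangle^{-N}$ is uniformly bounded. Duhamel's formula gives $\gamma-\gamma_{\rm in}-q^w\in\mathcal T$. Using (5) once more at $t=0$, we obtain

$$K:=[H,\gamma]\in\mathcal T,\qquad \gamma-\gamma_{\rm in}-q^w\in\mathcal T,\qquad \gamma-\pi^w\ \text{is smoothing}. \tag{6}$$

**Levels away from the trapped region.** Fix a compactly supported radial cutoff $0\le\chi\le1$ equal to $1$ for $r\le R$. From $\|H_0u\|\ge\ell\|p^2u\|$ and $\|pu\|^2\le\|u\|\,\|p^2u\|$ we get

$$\ell\|pu\|+\ell^2\|p^2u\|\le C(\|u\|+\ell\|Hu\|). \tag{7}$$

Let $\zeta$ be a compactly supported radial cutoff with $|v|\le1-\delta$ on its support. Since $E(p)\ge|p|$, we have $\|H\zeta u\|\ge\delta\|H_0\zeta u\|-C\|u\|$. The commutator $[H,\zeta]$ has the form $O(1)+O(\ell)p$, so (7) gives

$$\|\Lambda(p)\zeta u\|\le C(\|u\|+\|Hu\|).$$

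In every channel the radial kernel of $(1+p^2)^{-1}$ is at most $1/2$ on the diagonal. Hence any cutoff times $\langle p\rangle^{-1}$ has bounded Hilbert–Schmidt norm there. It follows that, uniformly in the channel,

$$\|\zeta(H-i)^{-1}\|_2+\|[H,\chi](H-i)^{-1}\|_2\le C. \tag{8}$$

The same holds for $H_{\rm in}$.

**Levels in the trapped region.** Choose $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ near $[r_-,r_+]$. Choose an even $\psi$ supported in $1/2<|\xi|<2$ with $\sum_{n\in\mathbb Z}\psi(2^{-n}\xi)^2=1$. For the $n$th momentum shell put

$$h=2^{-n},\qquad \eta=\ell/h,\qquad \nu=hk,\qquad A_n=\psi(hD)\chi_0 .$$

Clearly $\|A_n\|_2^2\le C/h$. By (3), $hH_k$ is a semiclassical operator with principal symbol

$$\sigma_2\xi+\sigma_1\nu/r+\sigma_3\eta\varrho^2+v\xi,\qquad \varrho^2=\xi^2+\nu^2/r^2,$$

and a remainder of size $h(1+\eta)$. The eigenvalues are

$$\lambda_\pm=v\xi\pm\varrho\sqrt{1+\eta^2\varrho^2},$$

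with eigenprojections $e_\pm$. They are distinct on the shell.

We use the zero-period term of the semiclassical trace formula ([19]; see [20] for matrix symbols). Let $b$ be a compactly supported symbol in $\{r>0,\ \xi\ne0\}$, and let $\hat g\in C_c^\infty(-T,T)$. Assume that $d\lambda_\pm\neq0$ on the curves $\lambda_\pm=h\omega$ within $\operatorname{supp}b$. Assume also that the orbits from these points stay in a compact subset of $\{r>0,\ \xi\neq0\}$ and do not close for $0<|t|\le T$. Then

$$\operatorname{Tr}\big[\mathrm{Op}_h(b)\,g(H_k-\omega)\big]=\frac1{2\pi}\int g\;\sum_\pm\int_{\lambda_\pm=h\omega}\operatorname{tr}(be_\pm)\,d\sigma+O(h), \tag{9}$$

where $\sigma$ is the time along the Hamiltonian flow.

We recall the argument, since we need uniformity in the parameters. For small $t$, the WKB construction gives the trace of $e^{itH_k}\mathrm{Op}_h(b)$ as

$$\sum_\pm(2\pi h)^{-1}\iint e^{it\tilde\lambda_\pm/h}\operatorname{tr}b_\pm\,dr\,d\xi .$$

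Here $\tilde\lambda_\pm=\lambda_\pm+O(t)$, and $b_\pm=e_\pm b+O(h)$ at $t=0$. Stationary phase in $(t,\tilde\lambda_\pm)$ gives (9). The remaining times contribute $O(h^\infty)$, by Egorov's theorem near the level curves and by ellipticity away from them.

The WKB solutions stay away from $r=0$, and Duhamel's formula compares them with the exact evolution. Only finitely many symbol seminorms enter. Thus (9) is uniform on compact sets of $(\eta,\nu,h\omega)$ where its hypotheses hold.

Consider the level $\lambda_\pm=0$ at $\nu=0$. If $\eta>0$, then $|\partial_\xi\lambda_\pm|=\eta^2\xi^2/\sqrt{1+\eta^2\xi^2}\neq0$. If $\eta=0$, then $r$ is a horizon radius and $|\partial_r\lambda_\pm|=|v'\xi|\neq0$. So for any $\eta_0$ there are $\nu_0,T>0$ such that (9) holds uniformly for $\eta\le\eta_0$ and $|\nu|,|h\omega|\le2\nu_0$.

Take $g\ge0$ with $g\ge1$ on $[-1,1]$, and sum (9) over integers $\omega$. For $\Omega\geq1$ and $h\Omega,h|k|\le\nu_0$ this gives

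$$\|A_n1(|H_k|\le\Omega)\|_2^2\le C\Omega\qquad(\eta\le\eta_0). \tag{10}$$

Fix $\eta_0$ so large that $|\lambda_\pm|\ge\eta/8$ on the shell whenever $\eta\ge\eta_0$. A one-step parametrix then gives $A_n=hY_1H_k+hY_2$ with $\|Y_i\|_2^2\le C/h$. Therefore

$$\|A_n1(|H_k|\le\Omega)\|_2^2\le Ch\Omega^2\qquad(\eta\ge\eta_0). \tag{11}$$

Now let $|k|\le\Omega$. The shells with $h\Omega>\nu_0$ contribute $C\Omega$ in total, by the trivial bound on $\|A_n\|_2$. At most $CL$ shells fall under (10), and those under (11) sum to $C\Omega$. Applying (8) to $\zeta=\chi-\chi_0$, we find

$$\|\chi\,1(|H_k|\le\Omega)\|_2^2\le C(\Omega^2+\Omega L). \tag{12}$$

The coefficient of $L$ can be computed. Let $H^1=c_\ell\sigma_2D+\sigma_3(m+\ell D^2)$ on the whole line, and put $\theta_-=\theta(H^1)$ and $\theta_+=1-\theta_-$. On the shell, $\theta_\pm$ has leading symbol $e_\pm$.

Fix $k$ and let $h,\eta\to0$. The zero set of each $\lambda_\pm$ tends to two half-lines, at $r=r_+$ and $r=r_-$, on which $\dot\xi=-v'\xi$. These orbits never close, so (9) eventually applies for every $T$. Moreover

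$$\int_{\lambda_\pm=0}\chi_0^2\psi^2\,d\sigma\ \longrightarrow\ (\kappa_+^{-1}+\kappa_-^{-1})\int_0^\infty\psi^2\,\frac{d\xi}{\xi}=(\kappa_+^{-1}+\kappa_-^{-1})\ln2 .$$

By (10) and the trivial bound, the positive measures $g\mapsto\operatorname{Tr}[\theta_\pm A_ng(H_k)A_n^*\theta_\pm]$ give mass at most $C\Omega$ to $[-\Omega,\Omega]$, for every $\Omega\ge1$. Their convergence therefore extends from functions with $\hat g\in C_c^\infty$ to all Schwartz functions.

For any $\delta>0$ there are $L/\ln2+O_\delta(1)$ shells with $h,\eta<\delta$. The other shells contribute $O_\delta(1)$. Thus, in a fixed channel and for real $\varphi\in C_c^\infty(\mathbb R)$,

$$\|\theta_\pm\chi_0\varphi(H)\|_2^2=\frac{\tau}{2\pi}\int\varphi^2+o(L),\qquad \|\chi\varphi(H)\|_2^2=\frac\tau\pi\int\varphi^2+o(L), \tag{13}$$

where

$$\tau=\Big(\frac1{\kappa_+}+\frac1{\kappa_-}\Big)\ln\frac{r_+}{\ell}=\frac{4M^2-2Q^2}{\sqrt{M^2-Q^2}}\,\ln\frac{r_+}{\ell}. \tag{14}$$

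Physically, $\tau$ is the time a partner takes to be blueshifted to $p\sim1/\ell$ at $r_-$ and redshifted back at $r_+$.

**The radiated energy.** We now work in the full space. For $t\ge0$,

$$\Delta(t)=\gamma(t)-\gamma=-i\int_0^te^{-isH}Ke^{isH}\,ds .$$

By (6), $H^N\Delta(t)$ is trace class. The Killing energy and the charge that have left the ball cut out by $\chi$ are

$$\mathcal E(t)=-\operatorname{Re}\operatorname{Tr}[\chi^2H\Delta(t)],\qquad \mathcal Q(t)=-e\operatorname{Tr}[\chi^2\Delta(t)].$$

Let $\Phi$ be a projection commuting with $H$, with $\|H\Phi\|\le\Omega$. Split $\Delta=\Phi\Delta\Phi+(1-\Phi)\Delta+\Phi\Delta(1-\Phi)$. The exclusion principle enters through $\|\Delta\|\le1$, and we get

$$|\mathcal E(t)|\le\Omega\|\chi\Phi\|_2^2+(1+\Omega)\,\|\langle H\rangle(1-\Phi)\Delta(t)\|_1 . \tag{15}$$

First take $\Phi=1(|H|\le\Omega)\,1(|\mathsf k|\le\Omega)$. Summing (12) over channels gives $\|\chi\Phi\|_2^2\le C\Omega^4L$. Since $K\in\mathcal T$, the last term of (15) is at most $C_Nt\,\Omega^{-N}$. The choice $\Omega=(1+t)^{1/N}$ yields

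$$|\mathcal E(t)|\le C_N(1+t)^{5/N}L .$$

For a bound independent of time, put $B=\frac12\{H,2\gamma-1\}$. By (6), $B\le-E(p)+C\langle p\rangle\le C'/\ell$. We also have the identities

$$H\gamma-\gamma B=K\gamma,\qquad -H(1-\gamma)-(1-\gamma)B=K(1-\gamma).$$

Take $\Phi=1(|H|\le C'/\ell+1)$ and $P=1(H<0)$. Then (4) gives $\|\langle H\rangle(1-\Phi)(\gamma-P)\|_1\le C$. Since $P$ is stationary, a bound of the same form holds for $\Delta(t)$ at all times.

By (7), $\|\chi\Phi\|_2^2\le C\|\chi(1+\ell^2p^2)^{-1}\|_2^2\le C\ell^{-3}$. We insert these bounds into (15). The charge is treated identically, with one factor of $H$ fewer.

> **Result I.** For every $\epsilon>0$, all small $\ell$ and all $t\ge0$,
> $$|\mathcal E(t)|\le\min\{C_\epsilon(1+t)^\epsilon L,\ C\ell^{-4}\},\qquad |\mathcal Q(t)|\le\min\{C_\epsilon(1+t)^\epsilon L,\ C\ell^{-3}\}.$$

Hawking's law instead gives $\mathcal E(t)\propto t$. The long-time mean luminosity therefore vanishes for every small $\ell>0$, and it has no expansion about Hawking's value in powers of $\ell$.

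**The time-integrated spectrum.** Fix a channel and a compact interval $I\subset(0,\infty)$, and write $P_I=1_I(H)$. The number of quanta in this band is the conserved quantity

$$N_I=\operatorname{Tr}(P_I\gamma P_I)=\|\gamma P_I\|_2^2 .$$

We first localize it. The resolvent identity reads

$$(1-\chi)(H-z)^{-1}-(H_{\rm in}-z)^{-1}(1-\chi)=-(H_{\rm in}-z)^{-1}[H,\chi](H-z)^{-1}.$$

Insert a cutoff $\zeta$ to the left of $[H,\chi]$. By (8), the right side is then a product of two Hilbert–Schmidt operators, and its trace norm is at most $C\langle z\rangle^2|\operatorname{Im}z|^{-2}$.

Let $\varphi\in C_c^\infty(0,\infty)$. The Helffer–Sjöstrand formula [19] shows that $(1-\chi)\varphi(H)-\varphi(H_{\rm in})(1-\chi)$ has bounded trace norm. The same argument applies with $H$ in place of $H_{\rm in}$.

Moreover $\gamma\varphi(H_{\rm in})=(\gamma-\gamma_{\rm in})\varphi(H_{\rm in})$. This has bounded trace norm by (6), because $q^w\langle p\rangle^{-4}$ does. Hence

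$$\|[\chi,\varphi(H)]\|_1+\|\gamma(1-\chi)\varphi(H)\|_1\le C. \tag{16}$$

Together with (8), this gives $\|\gamma\varphi(H)\|_2=\|\gamma\chi_0\varphi(H)\|_2+O(1)$.

It remains to replace $\gamma$ by $\theta_-$. By (6), $(\gamma-\theta(H_0))\langle p\rangle$ is bounded, so $\|(\gamma-\theta(H_0))\chi_0\|_2\le C$.

For self-adjoint $A,B$ and bounded $X$, the Hilbert–Schmidt estimate for double operator integrals [21] states that

$$\|\theta(A)X-X\theta(B)\|_2\le\sup_{a\ne b}\frac{|\theta(a)-\theta(b)|\langle b\rangle}{|a-b|}\;\|(AX-XB)\langle B\rangle^{-1}\|_2 .$$

The supremum is finite for our $\theta$. Take $X=\chi_0$, $B=H^1$, and either $A=H_0$ or $A=H^1$. In both cases $AX-XB$ has compact support and the form $O(1)+O(\ell)D$. The last norm is then bounded, since $\int\langle\ell p\rangle^2\Lambda^{-2}dp$ is.

Thus $\|\gamma\chi_0-\theta_-\chi_0\|_2\le C$. We apply (13) and approximate $1_I$ from above and below by functions $\varphi^2$.

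> **Result II.** In each channel and for each compact interval $I\subset(0,\infty)$,
> $$N_I=\frac{\tau}{2\pi}\,|I|+o(L)\qquad(\ell\to0),$$
> with $\tau$ given by (14).

Replacing $(H,\gamma)$ by $(-H,1-\gamma)$ gives the same formula for antiparticles. The leading term is flat in frequency. It contains no Boltzmann or greybody factor, and it is independent of $m$, $e$, $k$, the core and the collapse.

## 3 Information recovery and radiation entropy

**Escape of the quanta.** Let $I\subset(m,\infty)$, and suppose that $H_k$ has no eigenvalue in $I$. The operator $\chi P_I$ is compact and $P_I\gamma$ is Hilbert–Schmidt. The RAGE theorem [22], which says that states of continuous spectrum leave the range of any compact operator in time average, gives

$$\lim_{T\to\infty}\frac1T\int_0^T\operatorname{Tr}[\chi P_I\gamma(t)P_I\chi]\,dt=0 . \tag{17}$$

This holds for arbitrarily large balls. So all $N_I$ quanta leave, and the modes in the range of $P_I$ constitute the radiation in that band.

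Trapped modes at isolated frequencies were noticed in Ref. [10]. We show that they are not generic, using the golden-rule idea of Ref. [23]. Add to the final $V$ a smooth real function $w$ supported in a fixed interval $[a,b]\subset(r_0,r_-)$. This only changes the core.

Fix $\ell$, $k$ and a real $\omega$ with $|\omega|>m$. The equation $H_ku=\omega u$ has a four-dimensional solution space. Green's identity defines on it a constant nondegenerate form $j$, through

$$f^\dagger H_ku-(H_kf)^\dagger u=\partial_rj(f,u).$$

The solutions regular at the origin form a two-dimensional space $\mathcal R$ depending smoothly on $\omega$. This follows by solving the Dirichlet problem on a small ball. Green's identity shows that $j$ vanishes on $\mathcal R$, so $\mathcal R$ is its own $j$-orthogonal complement.

At infinity the wave numbers solve $\xi^2+\ell^2\xi^4=\omega^2-m^2$. The four roots are distinct, of the form $\pm\xi_0$ and $\pm i\mu$. Their spinors are

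$$z(\xi)=(\omega+m+\ell\xi^2,\ ic_\ell\xi).$$

The coefficients of (3) converge at infinity with integrable derivatives, and $v'$ is integrable. Levinson's theorem [24] thus gives four solutions $(z+o(1))\exp(i\int\xi(r)\,dr)$, where $\xi(r)$ are the local roots. Two of these roots stay real, because the symbol is Hermitian.

The only square-integrable solution is therefore the exponentially decaying one, which we call $u$. It spans the strongly stable direction, and so depends smoothly on $\omega$.

No nonzero solution $f$ satisfies $f^\dagger u=0$ for all large $r$. To see this, note that

$$\operatorname{Im}\,z(\pm\xi_0)^\dagger z(i\mu)=\pm c_\ell^2\xi_0\mu\ne0,\qquad z(-i\mu)^\dagger z(i\mu)=2\omega(\omega+m-\ell\mu^2)\ne0 .$$

The last factor is nonzero because $(m-\ell\mu^2)^2-\omega^2=c_\ell^2\mu^2$. If $f^\dagger u$ vanishes, the growing part of $f$ must therefore vanish. So must the two oscillating parts, since their relative phase is unbounded. Then $f$ is a multiple of $u$, and hence zero.

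For a basis $f_1,f_2$ of $\mathcal R$, put $F_i(\omega,w)=j(f_i,u)$. The eigenvalues are exactly the zeros of $F=(F_1,F_2)$. Green's identity gives

$$\delta F_i=\int f_i^\dagger u\;\delta w\,dr .$$

Suppose that $w$ vanishes near $b$, and consider a zero of $F$. We may take $f_1=u$ there. If $\delta w\mapsto\delta F$ had real rank at most one, then $f_2^\dagger u=c|u|^2$ on $(a,b)$ for some constant $c$. The nonzero solution $f=f_2-\bar cu$ would satisfy $f^\dagger u=0$ on $(a,b)$.

The coefficients are analytic from just below $b$ out to infinity, so this identity would continue to all large $r$. That was excluded above. Hence the rank is at least two.

On a compact frequency interval, finitely many directions $w_1,\dots,w_d$ give rank at least two at every zero. For small $y\in\mathbb R^d$, the zeros of $F(\omega,w+\sum y_iw_i)$ then lie in finitely many manifolds of dimension $d-1$. Their projection to $y$-space has measure zero.

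The potentials $w$ with no eigenvalue in the interval are therefore dense. They are open by continuity. We apply Baire's theorem over intervals, channels and any prescribed sequence $\ell_n\to0$. It gives a dense $G_\delta$ set of $w$ for which no eigenvalue has $|\omega|>m$, for any $\ell_n$. This is what we mean by a *generic core*. For such a core, (17) holds in every band above threshold.

**Entropy of the radiation.** The state is quasi-free. Its restriction to the modes in the range of a projection $\Pi$ has von Neumann entropy

$$S(\Pi)=\operatorname{Tr}s(\Pi\gamma\Pi),\qquad s(x)=-x\ln x-(1-x)\ln(1-x)\le2\sqrt{x(1-x)} .$$

Since $\gamma^2=\gamma$, the operator $Y=(1-\Pi)\gamma\Pi$ satisfies $Y^*Y=\Pi\gamma\Pi-(\Pi\gamma\Pi)^2$. Therefore

$$S(\Pi)\le2\|(1-\Pi)\gamma\Pi\|_1 . \tag{18}$$

We need a trace-norm version of Result II. Applying (16) to $\chi^2$ and $\varphi^2$, and then commuting one factor of $\chi$, gives

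$$\|\gamma\varphi(H)^2-\gamma\chi\varphi(H)^2\chi\|_1\le C .$$

The operator $\chi\varphi(H)^2\chi$ is positive, and its trace is given by (13). Let $J\subset(0,\infty)$ be a finite union of compact intervals. Choosing $\varphi=1$ on $J$, with $\int\varphi^2$ close to $|J|$, we obtain

$$\|\gamma P_J\|_1\le\frac\tau\pi\,|J|+o(L). \tag{19}$$

Now remove from $I$ two edge layers of width $\delta$. Call their union $J$ and the remaining interval $I_\delta$. The interval $I_\delta$ lies at distance $\delta$ from both half-lines outside $I$. Applying (4) to $[H,\gamma]=K$ on each half-line gives

$$\|(1-P_I)\gamma P_{I_\delta}\|_1\le2\|K\|_1/\delta .$$

The norm $\|K\|_1$ is bounded uniformly in $\ell$ by (6). Combining this with (18) and (19),

$$S(P_I)\le\frac C\delta+\frac{4\delta\,\tau}{\pi}+o(L).$$

We divide by $L$, let $\ell\to0$, and then let $\delta\to0$. For a projection $\Pi\le P_I$, Eqs. (18) and (19) also apply directly, since $\|\gamma\Pi\|_1\le\|\gamma P_I\|_1$.

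> **Result III.** In each channel and for each compact interval $I\subset(0,\infty)$ of positive length,
> $$S(P_I)=o(L),\qquad\text{so that}\qquad S(P_I)/N_I\to0\quad(\ell\to0).$$
> Every collection of modes within the band has entropy at most $2\tau|I|/\pi+o(L)$. For a generic core and $I\subset(m,\infty)$, $N_I$ and $S(P_I)$ are the particle number and the entropy of all the radiation emitted in that band and channel.

The same statements hold for antiparticles.

The total state is pure, so $S(P_I)$ is the entanglement of the band with everything else, including the interior. In Hawking's state, each outgoing mode has an occupation $n_\omega\in(0,1)$ and carries the positive entropy $s(n_\omega)/n_\omega$ per quantum. Here that ratio tends to zero. Unlike the balance of tunneling probabilities in Refs. [1,6], this is a statement about the density matrix of the radiation.

## 4 Conclusions and Discussion

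We have studied a charged Dirac field with the LIV relation (1) on an R-N black hole formed by collapse, without expanding in $\ell$.

With a preferred frame that is regular at both horizons, the accelerated evaporation proposed in Ref. [1] does not occur. Over any time that is a fixed power of $r_+/\ell$, the field radiates at most $C_\epsilon r_+^{-1}(r_+/\ell)^\epsilon$ in energy. When $\ell$ is of the order of the Planck length, such times include the Hawking lifetime, and this energy is a vanishing fraction of $M$.

There is no conflict with local calculations of the temperature [7–9]. Those assume an unlimited supply of vacuum modes at the outer horizon. Here each channel has only $\tau/2\pi$ occupied levels per unit positive frequency, to leading order. For a generic core these levels empty completely above threshold, and the resulting radiation is asymptotically pure in each band. This turns the mechanism of Corley and Jacobson [10] into quantitative statements about the four-dimensional field in the collapse vacuum.

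The results have the following limits.

- They require fermions, superluminal dispersion, a nondegenerate inner horizon and a regular core. The constants are not uniform as $Q\to0$ or $|Q|\to M$.
- The geometry is prescribed. We do not treat the instability of the inner horizon, or the information in the matter that sources the metric.
- The all-time bound $C\ell^{-4}$ can exceed $M$. Back-reaction may therefore matter at times beyond every power of $r_+/\ell$.
- Results II and III concern a fixed channel and band, with the late-time limit taken before $\ell\to0$. We have not derived the time profile of the flux or of the entropy.
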